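\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Automorphism groups of finite-dimensional Hopf algebras\\
have polylogarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the automorphism group of a Hopf algebra of dimension
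$p_1^{m_1}\cdots p_r^{m_r}$, with distinct primes $p_i$, has dimension at most
$m_1^2+\cdots+m_r^2$. The ground field is algebraically closed of any
characteristic. Equality holds only for the function algebras of the group
schemes $\alpha_p^m$. In characteristic zero, we obtain the bound
$(m_1+\cdots+m_r-1)^2$ and again find all extremal Hopf algebras. The main step
attaches a system of rays to any lattice grading of a finite-dimensional Hopf
algebra and factors the Hilbert series along these rays.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 16T05, 14L15, 14L30}

\section{Introduction}

\subsection{Automorphisms of Hopf algebras}

Let $k$ be an algebraically closed field and $H$ a Hopf algebra of finite
dimension $n$ over $k$. Its Hopf algebra automorphisms form a closed subgroup
$\Aut(H)\subseteq\GL(H)$. This group is finite if $H$ is semisimple and $k$ has
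characteristic zero, by a theorem of Radford~\cite{Ra90}. Etingof and
Gelaki~\cite{EG98} proved the same in any characteristic if $H$ is semisimple and
cosemisimple.

Without semisimplicity, $\Aut(H)$ may still be finite~\cite{AS98}, but it often has
positive dimension. In characteristic $p$, the function algebra
\begin{equation}
\mathcal{O}(\alpha_p^m)=k[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p),\qquad
\Delta(x_i)=x_i\otimes1+1\otimes x_i,
\end{equation}
has dimension $p^m$ and automorphism group $\GL_m$. In characteristic different
from $2$, Nichols' Hopf algebra $E(m)$~\cite{Ni78} is generated by a group-like
element $c$ and by $x_1,\ldots,x_m$ with
\begin{equation}
\label{eq_em}
c^2=1,\qquad cx_i=-x_ic,\qquad x_ix_j=-x_jx_i,\qquad
\Delta(x_i)=x_i\otimes1+c\otimes x_i.
\end{equation}
It has dimension $2^{m+1}$, and its automorphism group is $\GL_m$ as
well~\cite{PO99}.

How large can $\dim\Aut(H)$ be for a given $n$? The group has been computed for
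many families with an explicit presentation, see, for
example,~\cite{AS98,AD03}. For an arbitrary $H$, we know of no published bound
other than those polynomial in $n$ that come from counting matrix entries. We show
that the two families above are extremal. Write $v_r(n)$ for the exponent of the
prime $r$ in $n$, and put
\begin{equation}
\Omega(n)=\sum_r v_r(n),\qquad s(n)=\sum_r v_r(n)^2.
\end{equation}
Thus $s(n)\leq\Omega(n)^2\leq(\log_2n)^2$.

\begin{theorem}
\label{thm_main}
Every Hopf algebra $H$ of dimension $n>1$ over $k$ satisfies
\begin{equation}
\dim\Aut(H)\leq s(n).
\end{equation}
Equality holds if and only if $k$ has characteristic $p>0$ and
$H\cong\mathcal{O}(\alpha_p^m)$ for some $m$.
\end{theorem}

\begin{theorem}
\label{thm_zero}
If $k$ has characteristic zero, every Hopf algebra $H$ of dimension $n>1$ satisfies
\begin{equation}
\dim\Aut(H)\leq(\Omega(n)-1)^2.
\end{equation}
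For $\Omega(n)=2$, equality holds if and only if $H$ is a Taft algebra. For
$\Omega(n)\geq3$, it holds if and only if $H\cong E(\Omega(n)-1)$.
\end{theorem}

Neither theorem makes any assumption on the radical or the coradical of $H$. Both
concern the dimension only. We do not bound the number of connected components of
$\Aut(H)$, nor the infinitesimal automorphisms in positive characteristic.

\subsection{Finite group schemes}

The commutative case is of interest in its own right. For truncated Barsotti--Tate
groups, the dimension of the automorphism group has been studied by means of
Dieudonn\'e theory by Moonen~\cite{Moo04} and by Gabber and Vasiu~\cite{GV13}.
Theorem~\ref{thm_main} applies to non-commutative group schemes, too.

\begin{corollary}
The automorphism group of a finite group scheme of order $p^m$ over an algebraically
closed field of characteristic $p$ has dimension at most $m^2$, with equality only
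for $\alpha_p^m$.
\end{corollary}

\subsection{Root systems and Hilbert series}

Why should the prime factors of $n$ matter? In both examples, $\GL_m$ acts on $m$
generators, and each generator contributes one factor to $n$. A general Hopf algebra
comes with no such generators. A torus of automorphisms does, however, grade it by a
lattice $\Lambda$, and we can look for the factors in the Hilbert series
$P(H)=\sum_\lambda(\dim H_\lambda)\,t^\lambda$.

For Nichols algebras, factorizations of this kind are well known. They come from the
PBW theorem of Kharchenko~\cite{Kh99} and from its generalization by Gra\~na and
Heckenberger~\cite{GH07}. Heckenberger and Schneider~\cite{HS13} relate them to
graded coideal subalgebras and to the Weyl groupoid, whose objects can be viewed as
chambers of a hyperplane arrangement, see~\cite{CL17}. We borrow from this work the
idea of attaching a coideal subalgebra to each chamber. The results just quoted
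concern positively graded algebras with given generators. The following theorem
applies to any grading, including those with weights of both signs.

\begin{theorem}
\label{thm_factor}
Let $H$ be a finite-dimensional Hopf algebra graded by a lattice $\Lambda$. There
are a positive integer $z$, a finite set $\Psi$ of rays in $\Lambda\otimes\R$, and
for each $\psi\in\Psi$ a non-constant $u_\psi\in\N[\Lambda]$, supported on $\psi$
and with constant term $1$, such that
\begin{equation}
\label{eq_factor}
P(H)=z\prod_{\psi\in\Psi}u_\psi
\end{equation}
and such that the following hold.
\begin{enumerate}
\item If $\sigma\in\Aut(H)$ and $w\in\GL(\Lambda)$ satisfy
$\sigma(H_\lambda)=H_{w\lambda}$ for all $\lambda$, then $w\Psi=\Psi$ and
$u_{w\psi}=w(u_\psi)$.
\item If $z=1$, then $H$ is a local algebra. In this case $\dim H=1$ in
characteristic zero, and $\dim H$ is a power of $p$ in characteristic $p$.
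\end{enumerate}
\end{theorem}

If a reductive group acts faithfully on $H$, its Weyl group permutes $\Psi$, and
each of its roots is determined by an ordered pair of rays in one orbit. This is the
origin of the squares in $s(n)$.

\subsection{Degenerations}

Gradings do not detect the unipotent radical of $\Aut(H)$. We remove it by changing
$H$. The Hopf algebra structures on $k^n$ form an affine variety on which $\GL_n$
acts, a point of view used for semisimple Hopf algebras by \c{S}tefan~\cite{St97}
and Meir~\cite{Me17}. When we pass from $H$ to a closed orbit in the closure of its
orbit, the dimension of the automorphism group does not decrease, and the group
becomes reductive. We have no control over the Hopf algebra that appears in the
limit. This is why Theorem~\ref{thm_factor} is needed in full generality.

\subsection{Overview}

Section~\ref{sect_prelim} fixes the notation and recalls Skryabin's freeness
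theorem. Section~\ref{sect_free} derives from it a divisibility property of Hilbert
series. We prove Theorem~\ref{thm_factor} in Section~\ref{sect_factor}, and
Theorems~\ref{thm_main} and~\ref{thm_zero} in Section~\ref{sect_aut}.
Section~\ref{sect_example} illustrates the constructions. The standard facts on
algebraic groups and on primitive elements that we use are stated in the appendix.

\section{Preliminaries}
\label{sect_prelim}

All Hopf algebras and modules are finite-dimensional over $k$ unless we say
otherwise. We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$ for the comultiplication,
$\eps$ for the counit and $S$ for the antipode, and $\N=\{0,1,2,\ldots\}$.

\subsection{Laurent polynomials}

Let $\Lambda$ be a free abelian group of finite rank and $E=\Lambda\otimes\R$. The
group algebra $\Q[\Lambda]$, with basis $t^\lambda$, is a unique factorization
domain whose units are the non-zero multiples of the $t^\lambda$. We denote the sum
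of the coefficients of $a\in\Q[\Lambda]$ by $a(1)$, and the image of $a$ under
$t^\lambda\mapsto t^{-\lambda}$ by $\overline{a}$.

For $a\neq0$ and $f\in E^\ast$, let $\deg_fa$ be the maximum of $f$ on the support
of $a$, and let $\init_fa$ be the sum of the terms at which it is attained. As
$\Q[\Lambda]$ is a domain,
\begin{equation}
\label{eq_degree}
\deg_f(ab)=\deg_fa+\deg_fb,\qquad \init_f(ab)=\init_fa\cdot\init_fb.
\end{equation}

Let $\ell\subseteq E$ be a line through $0$. We call $a\neq0$ \emph{parallel to
$\ell$} if its support lies in a translate of $\ell$. This means that
$\deg_fa+\deg_{-f}a=0$ for all $f\in\ell^\perp$. The left-hand side is non-negative
and additive on products, so a product is parallel to $\ell$ if and only if all its
factors are. Only units are parallel to two different lines. We write $a^\ell$ for
the product, with multiplicities, of the irreducible factors of $a$ that are
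parallel to $\ell$. It is defined up to a unit.

A \emph{ray} is a set $\psi=\R_{\geq0}\beta$ with $0\neq\beta\in\Lambda$. The
notation $f(\psi)<0$ stands for $f(\beta)<0$.

\subsection{Graded Hopf algebras and coideal subalgebras}

The \emph{Hilbert series} of a $\Lambda$-graded vector space $M$ is
$P(M)=\sum_\lambda(\dim M_\lambda)\,t^\lambda$, and the elements of its support are
the \emph{weights} of $M$. A Hopf algebra $H=\bigoplus_\lambda H_\lambda$ is
\emph{graded} if all its structure maps preserve the degree. In particular
$\Delta(H_\lambda)\subseteq\bigoplus_\mu H_\mu\otimes H_{\lambda-\mu}$. We grade the
dual Hopf algebra by $(H^\ast)_\lambda=(H_\lambda)^\ast$, so that $P(H^\ast)=P(H)$.

\begin{definition}
A \emph{coideal subalgebra} of $H$ is a unital subalgebra $K$ with
$\Delta(K)\subseteq H\otimes K$. We put $K^+=K\cap\ker\eps$. A \emph{Hopf module}
over $K$ is a right $K$-module $M$ with a left $H$-coaction
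$\delta(x)=x_{(-1)}\otimes x_{(0)}$ such that
$\delta(xa)=x_{(-1)}a_{(1)}\otimes x_{(0)}a_{(2)}$ for all $x\in M$ and $a\in K$.
\end{definition}

Every coideal subalgebra containing $K$, including $H$ itself, is a Hopf module over
$K$. The following result extends the Nichols--Zoeller theorem~\cite{NZ89}. We state
it for left coideals, which amounts to applying the original to $H^{\mathrm{cop}}$.

\begin{theorem}[{Skryabin~\cite[Theorem 6.1]{Sk07}}]
\label{thm_skryabin}
Every coideal subalgebra $K$ of a finite-dimensional Hopf algebra is a Frobenius
algebra, and every Hopf module over $K$ is a free $K$-module.
\end{theorem}

\section{Divisibility of Hilbert series}
\label{sect_free}

In this section, we prove a graded form of Theorem~\ref{thm_skryabin}. Some care is
required since a graded module that is free need not have a homogeneous basis. We
use the Perron--Frobenius theorem, in the manner of the freeness proofs of Etingof
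and Ostrik~\cite{EO04}.

\begin{proposition}
\label{prop_divide}
Let $H$ be a graded Hopf algebra and $K\subseteq L$ be graded coideal subalgebras.
Then
\begin{equation}
P(L)=P(K)\,P(L/LK^+).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the category of graded right $K$-modules that are direct
summands of finite direct sums of shifts of $K$. By the Krull--Schmidt theorem, it
has finitely many indecomposable objects $Q_1,\ldots,Q_d$ up to shift, which we
choose among the summands of $K$. Each $N\in\mathcal{P}$ has a class
$[N]\in\N[\Lambda]^d$ that records the multiplicities of the shifts of the $Q_i$.

Since $L$ is free over $K$, a degree-preserving surjection from a sum of shifts of
$K$ onto $L$ has a $K$-linear section. The degree zero component of this section is
again a section. Hence $L\in\mathcal{P}$.

For a graded right $K$-module $N$, let $\Theta(N)=H\otimes N$ with the action
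$(h\otimes x)a=ha_{(1)}\otimes xa_{(2)}$. If $M$ is $K$ or $L$, the map
\begin{equation}
H\otimes M\to\Theta(M),\qquad h\otimes x\mapsto hx_{(1)}\otimes x_{(2)},
\end{equation}
preserves degrees and is $K$-linear, where $K$ acts on the source through $M$ alone.
Its inverse is $h\otimes x\mapsto hS(x_{(1)})\otimes x_{(2)}$. The case $M=K$ shows
that $\Theta$ preserves $\mathcal{P}$. It therefore acts on classes by a matrix
$\theta$ with entries in $\N[\Lambda]$, and
\begin{equation}
\label{eq_eigen}
\theta\,[K]=P(H)\,[K],\qquad\theta\,[L]=P(H)\,[L].
\end{equation}

No entry of $\theta$ vanishes. Indeed, $\Theta(Q_j)$ is a non-zero Hopf module for
the coaction $\Delta\otimes\id$. It is free by Theorem~\ref{thm_skryabin}, and so it
admits a $K$-linear surjection onto $Q_i$. The homogeneous components of this map
give a degree-preserving surjection from a sum of shifts of $\Theta(Q_j)$ onto
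$Q_i$. This surjection splits, and thus some shift of $Q_i$ is a summand of
$\Theta(Q_j)$.

Now evaluate at a homomorphism $\tau\colon\Lambda\to\R_{>0}$. The matrix
$\theta(\tau)$ has positive entries, so it has only one non-negative eigenvector up
to scale. By~\eqref{eq_eigen}, $[L](\tau)=\gamma\,[K](\tau)$ for some $\gamma>0$.
Both $P(N)(\tau)$ and $P(N/NK^+)(\tau)$ are linear functions of $[N](\tau)$. The
first gives $P(L)(\tau)=\gamma\,P(K)(\tau)$, and the second gives
$P(L/LK^+)(\tau)=\gamma$. As $\tau$ was arbitrary, the claim follows.
\end{proof}

\section{Factorization along rays}
\label{sect_factor}

In this section, we prove Theorem~\ref{thm_factor}. We fix a $\Lambda$-graded Hopf
algebra $H$ and denote its set of weights by $\Sigma$. Note that $0\in\Sigma$.

\subsection{The coideal subalgebra of a half-space}

The following definition is modelled on the parabolic subgroup attached to a
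cocharacter of an algebraic group.

\begin{definition}
For $f\in E^\ast$, let $H_{f\geq0}=\bigoplus_{f(\lambda)\geq0}H_\lambda$ and
\begin{equation}
K_f=\{\,x\in H\mid\Delta(x)\in H\otimes H_{f\geq0}\,\},\qquad P_f=P(K_f).
\end{equation}
\end{definition}

\begin{lemma}
\label{lem_half}
The space $K_f$ is a graded coideal subalgebra. It is the largest subspace
$V\subseteq H_{f\geq0}$ with $\Delta(V)\subseteq H\otimes V$. If $\lambda$ maximizes
$f$ on $\Sigma$, then $H_\lambda\subseteq K_f$.
\end{lemma}

\begin{proof}
As the preimage under $\Delta$ of a graded subalgebra, $K_f$ is a graded subalgebra.
Applying $\eps\otimes\id$ gives $K_f\subseteq H_{f\geq0}$. For $x\in K_f$, we have
$(\id\otimes\Delta)\Delta(x)=(\Delta\otimes\id)\Delta(x)\in H\otimes H\otimes
H_{f\geq0}$, so that $\Delta(x)\in H\otimes K_f$. Maximality is clear from the
definition. Finally, if $\lambda$ maximizes $f$, then $f(\lambda-\mu)\geq0$ for all
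$\mu\in\Sigma$, and so $\Delta(H_\lambda)\subseteq H\otimes H_{f\geq0}$.
\end{proof}

Consider the arrangement of the hyperplanes $(\lambda-\mu)^\perp\subseteq E^\ast$
for distinct $\lambda,\mu\in\Sigma$. We call $g\in E^\ast$ \emph{regular} if it lies
on none of them, that is, if it is injective on $\Sigma$. In this case, $g$ has a
unique maximum $v(g)$ on $\Sigma$. Both $v(g)$ and $K_g$ depend only on the chamber
of $g$.

\begin{lemma}
\label{lem_quotient}
Let $g$ be regular and $f$ lie in the closure of its chamber. Then
$K_g\subseteq K_f$, and $A_{f,g}=P(K_f/K_fK_g^+)$ satisfies
\begin{equation}
P_f=P_g\,A_{f,g},\qquad\init_gA_{f,g}=1.
\end{equation}
The support of $A_{f,g}$ is contained in $\Sigma\cap\ker f$.
\end{lemma}

\begin{proof}
For $\lambda\in\Sigma$, the inequality $g(\lambda)\geq0$ implies $f(\lambda)\geq0$.
Hence $K_g\subseteq K_f$, and Proposition~\ref{prop_divide} gives the first
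equation. Put $v=v(g)$. Since $H_v\subseteq K_g\subseteq K_f$, both $\init_gP_g$ and
$\init_gP_f$ equal $(\dim H_v)\,t^v$. The second equation follows
from~\eqref{eq_degree}.

The weight $v$ also maximizes $f$ on $\Sigma$. Moreover, $K_g$ and $K_f$ contain $1$
and lie in $H_{f\geq0}$. Thus $P_g$ and $P_f$ both have $\deg_f=f(v)$ and
$\deg_{-f}=0$. By~\eqref{eq_degree}, $f$ vanishes on the support of $A_{f,g}$. This
support lies in $\Sigma$ because $K_f/K_fK_g^+$ is a graded subquotient of $H$.
\end{proof}

For $f=0$ we have $K_f=H$, and we abbreviate $A_g=A_{0,g}=P(H/HK_g^+)$. Thus
\begin{equation}
\label{eq_split}
P(H)=P_g\,A_g,\qquad\init_gA_g=1.
\end{equation}

\subsection{Wall crossing}

\begin{proposition}
\label{prop_wall}
There are unique elements $u_\psi\in\N[\Lambda]$, one for each ray $\psi$ and almost
all equal to $1$, such that $u_\psi$ is supported on $\psi$, has constant term $1$,
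and
\begin{equation}
\label{eq_ag}
A_g=\prod_{g(\psi)<0}u_\psi
\end{equation}
for every regular $g$.
\end{proposition}

\begin{proof}
Let $g$ and $g'$ lie in adjacent chambers, separated by the hyperplane $\ell^\perp$.
Choose $f$ in their common wall and on no other hyperplane. Since $\lambda^\perp$
belongs to the arrangement for each non-zero $\lambda\in\Sigma$, we have
$\Sigma\cap\ker f\subseteq\ell$. By Lemma~\ref{lem_quotient}, $U=A_{f,g}$ is
supported on the half of $\ell$ on which $g\leq0$, and $U'=A_{f,g'}$ on the opposite
half. Both have constant term $1$. From $P_gU=P_f=P_{g'}U'$ and~\eqref{eq_split}, we
obtain
\begin{equation}
\label{eq_cross}
A_g\,U'=A_{g'}\,U.
\end{equation}
Furthermore, $P_f$ divides $P(H)$ by Proposition~\ref{prop_divide}, and so
\begin{equation}
\label{eq_divides}
U\ \mbox{divides}\ A_g.
\end{equation}

Any two chambers are joined by a sequence of adjacent chambers that crosses each
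hyperplane between them once and no other hyperplane: follow a generic straight
segment. By~\eqref{eq_cross}, crossing $\ell^\perp$ only changes those irreducible
factors of $A_g$ that are parallel to $\ell$. Therefore, for each hyperplane
$\ell^\perp$ of the arrangement, $A_g^\ell$ depends only on the side of $\ell^\perp$
on which $g$ lies.

Fix a regular $g$ and choose such a sequence $g=g_0,g_1,\ldots,g_N=-g$. It crosses
all hyperplanes $\ell_1^\perp,\ldots,\ell_N^\perp$ once, in this order. Let $U_i$
and $U_i'$ belong to the $i$-th crossing. By~\eqref{eq_divides}, $U_i$ divides
$A_{g_{i-1}}^{\ell_i}$. As $g_{i-1}$ and $g$ lie on the same side of $\ell_i^\perp$,
it also divides $A_g$. The $U_i$ are pairwise coprime, so their product divides
$A_g$. Using~\eqref{eq_cross} at each step, we get an element
\begin{equation}
Z=\frac{A_g}{U_1\cdots U_N}=\frac{A_{-g}}{U_1'\cdots U_N'}\in\Q[\Lambda].
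\end{equation}
The first expression gives $\init_gZ=1$, and the second gives $\init_{-g}Z=1$. Hence
$Z=1$ and $A_g=U_1\cdots U_N$.

Let $\psi_i\subseteq\ell_i$ be the ray with $g(\psi_i)<0$. We have shown that $U_i$
equals $A_g^{\ell_i}$ up to a unit. The unit is fixed by the conditions that $U_i$
be supported on $\psi_i$ and have constant term $1$. Thus $U_i$ depends on $\psi_i$
alone, and we call it $u_{\psi_i}$. For the rays whose orthogonal hyperplane is not
in the arrangement, we put $u_\psi=1$. This proves~\eqref{eq_ag}. Uniqueness follows
from unique factorization with the same normalization.
\end{proof}

\begin{definition}
The \emph{system of rays} of $H$ is $\Psi=\{\,\psi\mid u_\psi\neq1\,\}$.
\end{definition}

\subsection{Duality}

So far, we have factored only the second term in~\eqref{eq_split}. We determine the
first one with the help of $H^\ast$. It has the same weights as $H$, and we denote
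the objects attached to it by $K^\vee_f$, $P^\vee_f$ and $A^\vee_g$. For regular
$g$, let
\begin{equation}
B_g=(H/HK_g^+)^\ast=\{\,\varphi\in H^\ast\mid\varphi(xa)=\varphi(x)\eps(a)\
\mbox{for all}\ x\in H,\ a\in K_g\,\}.
\end{equation}
This is a subalgebra of $H^\ast$ because $\Delta(K_g)\subseteq H\otimes K_g$. With
$\varphi$, it contains $x\mapsto\varphi(yx)$ for each $y\in H$, which means
$\Delta(B_g)\subseteq H^\ast\otimes B_g$. So $B_g$ is a graded coideal subalgebra of
$H^\ast$, and $P(B_g)=A_g$.

\begin{lemma}
\label{lem_dual}
Let $g$ be regular and $z_g=\dim(K_g\cap H_0)$. Then $P_g=z_g\,A^\vee_{-g}$.
\end{lemma}

\begin{proof}
The weights of $B_g$ satisfy $g\leq0$, so $B_g\subseteq K^\vee_{-g}$ by
Lemma~\ref{lem_half}. Proposition~\ref{prop_divide} gives $P^\vee_{-g}=A_gY$, where
$Y$ is the Hilbert series of a graded quotient of $K^\vee_{-g}$. The support of $Y$
thus lies in $\Sigma$ and satisfies $g\leq0$. From
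$P_gA_g=P(H)=P^\vee_{-g}A^\vee_{-g}$, we get $P_g=YA^\vee_{-g}$. Hence
$\init_{-g}Y=\init_{-g}P_g=z_g$. In particular $g\geq0$ on the support of $Y$, and
so $Y=z_g$.
\end{proof}

\begin{proposition}
\label{prop_pg}
For every regular $g$, we have $P_g=z_g\,A_{-g}$.
\end{proposition}

\begin{proof}
Put $B=B_{-g}$ and $v=v(g)$. Since $\init_{-g}P(B)=1$, we have $B_0=k$, and $g$ is
positive on all other weights of $B$. Thus $B$ is local with maximal ideal $B^+$.

Let $H^\ast$ act on $H$ from the right by $x\cdot\varphi=\varphi(x_{(1)})x_{(2)}$.
This module is the dual of the left regular module. As $H^\ast$ is Frobenius and
free over $B$ by Theorem~\ref{thm_skryabin}, $H$ is a free $B$-module. An element of
$B_\mu$ maps $H_\lambda$ to $H_{\lambda-\mu}$, so $H\cdot B^+$ is a graded subspace
without the weight $v$. Because $B$ is local, a $k$-basis of $H_v$ is therefore part
of a $B$-basis of $H$. This gives
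\begin{equation}
\label{eq_free}
P(H_v\cdot B)=(\dim H_v)\,t^v\,\overline{A_{-g}}.
\end{equation}
By Lemma~\ref{lem_half}, $H_v\cdot B\subseteq K_g$. By Lemma~\ref{lem_dual}, the
coefficient $\dim H_v$ of $P_g$ is a positive multiple of $z_g$, and
\begin{equation}
\label{eq_chain}
z_g\,A^\vee_{-g}(1)=\dim K_g\geq(\dim H_v)\,A_{-g}(1)\geq z_g\,A_{-g}(1).
\end{equation}
So $A^\vee_{-g}(1)\geq A_{-g}(1)$. Exchanging $H$ and $H^\ast$ yields the opposite
inequality, and equality holds throughout~\eqref{eq_chain}. Hence $K_g=H_v\cdot B$
and $\dim H_v=z_g$, and~\eqref{eq_free} becomes $P_g=z_g\,t^v\,\overline{A_{-g}}$.

The local algebra $B$ is Frobenius, so its socle is one-dimensional. The socle is
graded, say of weight $\mu$. A homogeneous linear form that does not vanish on it is
a Frobenius form, and it pairs $B_\lambda$ perfectly with $B_{\mu-\lambda}$.
Therefore $A_{-g}=t^\mu\,\overline{A_{-g}}$ and $P_g=z_g\,t^{v-\mu}A_{-g}$. Applying
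$\init_{-g}$ shows that $v=\mu$.
\end{proof}

\subsection{Proof of the factorization theorem}

\begin{proof}[Proof of Theorem~\ref{thm_factor}]
Choose a regular $g$. By~\eqref{eq_split} and Propositions~\ref{prop_wall}
and~\ref{prop_pg},
\begin{equation}
P(H)=z_g\,A_{-g}\,A_g=z_g\prod_{\psi\in\Psi}u_\psi.
\end{equation}
This is~\eqref{eq_factor}, and it shows that $z=z_g$ does not depend on $g$.

If $\sigma$ and $w$ are as in~(1), then $\sigma(K_g)=K_{g\circ w^{-1}}$, and so
$A_{g\circ w^{-1}}=w(A_g)$. The uniqueness in Proposition~\ref{prop_wall} gives
$u_{w\psi}=w(u_\psi)$.

For~(2), let $z=1$. Then $g$ is positive on all weights of $K_g^+$. Let $V$ be a
simple graded left $H$-module. A non-zero homogeneous vector of $V$ whose weight
maximizes $g$ is annihilated by $K_g^+$. Hence $V$ is a graded quotient of a shift
of $C=H/HK_g^+$. By~\eqref{eq_split}, $C_0$ is one-dimensional. It is spanned by the
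class of $1$ and generates $C$. Every proper graded submodule of $C$ thus has zero
component of weight $0$, and so does the sum of all of them. It follows that $C$ has
only one simple graded quotient, namely the trivial module. So $V$ is trivial.
Applying this to a graded composition series of the regular module shows that
$\ker\eps$ is nilpotent. Thus $H$ is local, and the statement on $\dim H$ is
Corollary~\ref{cor_local}.
\end{proof}

\section{Automorphism groups}
\label{sect_aut}

In this section, we first bound the reductive subgroups of $\Aut(H)$. We then reduce
the general case to this one and determine the extremal Hopf algebras.

\subsection{Reductive groups of automorphisms}

Let $H$ be a Hopf algebra of dimension $n$ and $G\subseteq\Aut(H)$ a closed
connected reductive subgroup. Choose a maximal torus $T\subseteq G$ with character
lattice $\Lambda$, root system $\Phi$ and Weyl group $W=N_G(T)/T$. The weight spaces
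of $T$ make $H$ a $\Lambda$-graded Hopf algebra. Let $z$, $\Psi$ and $u_\psi$ be as
in Theorem~\ref{thm_factor}. By part~(1) of that theorem, $W$ permutes $\Psi$, and
$u_\psi(1)$ is constant on each orbit.

\begin{proposition}
\label{prop_reductive}
We have $\dim G\leq s(n/z)$. If equality holds and $n/z=r^m$ with $r$ prime and
$m\geq1$, then $\Psi$ is a single $W$-orbit of $m$ linearly independent rays, and
$u_\psi(1)=r$ for all $\psi\in\Psi$.
\end{proposition}

\begin{proof}
Let $O_1,\ldots,O_l$ be the $W$-orbits in $\Psi$. Since $T$ acts faithfully, the
weights of $H$ span $E$. By~\eqref{eq_factor}, so does $\Psi$, and therefore
\begin{equation}
\label{eq_rank}
\dim T\leq\sum_j|O_j|.
\end{equation}
Choose a $W$-invariant inner product on $E$ and identify each ray with its unit
vector. Let $\alpha\in\Phi$. As $\Psi$ spans $E$, the reflection in $\alpha$ moves
some element of $\Psi$. So there is an ordered pair $(x,y)$ of distinct elements of
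one orbit with $x-y\in\R_{>0}\alpha$. Because $\Phi$ is reduced, this pair
determines $\alpha$. Hence $|\Phi|\leq\sum_j|O_j|(|O_j|-1)$, and
\begin{equation}
\label{eq_squares}
\dim G=\dim T+|\Phi|\leq\sum_j|O_j|^2.
\end{equation}
Let $d_j\geq2$ be the value of $u_\psi(1)$ on $O_j$, and choose a prime divisor
$r_j$ of $d_j$. Evaluating~\eqref{eq_factor} at $1$ gives $n/z=\prod_jd_j^{|O_j|}$.
For each prime $r$, we thus have $\sum_{j\colon r_j=r}|O_j|\leq v_r(n/z)$, and so
\begin{equation}
\label{eq_primes}
\sum_j|O_j|^2\leq\sum_r\Bigl(\sum_{j\colon r_j=r}|O_j|\Bigr)^2\leq s(n/z).
\end{equation}
If $n/z=r^m$, equality in~\eqref{eq_primes} forces a single orbit of size $m$, and
then $d_1=r$. Equality in~\eqref{eq_squares} forces equality in~\eqref{eq_rank}, so
the rays are linearly independent.
\end{proof}

\subsection{Degeneration to a closed orbit}

\begin{proposition}
\label{prop_degenerate}
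For every Hopf algebra $H$, there is a Hopf algebra $H'$ of the same dimension such
that the identity component $\Aut(H')^\circ$ is reductive and
$\dim\Aut(H)\leq\dim\Aut(H')$, with equality only if $H\cong H'$.
\end{proposition}

\begin{proof}
Let $n=\dim H$. The Hopf algebra axioms are polynomial equations in the structure
constants of the multiplication, unit, comultiplication, counit and antipode. The
Hopf algebra structures on $k^n$ therefore form an affine algebraic set on which
$\GL_n$ acts by change of basis. The orbits are the isomorphism classes, and the
stabilizers are the automorphism groups. Choose $H'$ in a closed orbit contained in
the closure of the orbit of $H$. Either the two orbits coincide, or the orbit of
$H'$ has smaller dimension and its stabilizer has larger dimension. The group
$\Aut(H')^\circ$ is reductive by Theorem~\ref{thm_richardson}.
\end{proof}

We apply Proposition~\ref{prop_reductive} to $H'$ and $G=\Aut(H')^\circ$. With the
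integer $z$ attached to a maximal torus of $G$, we obtain
\begin{equation}
\label{eq_master}
\dim\Aut(H)\leq\dim G\leq s(n/z).
\end{equation}
Since $s(n/z)\leq s(n)$, this is the inequality of Theorem~\ref{thm_main}. In
characteristic zero and for $n>1$, Theorem~\ref{thm_factor}(2) gives $z>1$. Then
\begin{equation}
\label{eq_masterzero}
s(n/z)\leq\Omega(n/z)^2\leq(\Omega(n)-1)^2,
\end{equation}
which yields the inequality of Theorem~\ref{thm_zero}.

\subsection{The extremal Hopf algebras}

Assume that equality holds throughout~\eqref{eq_master} and that $n/z=r^m$ with $r$
prime and $m\geq1$. By Proposition~\ref{prop_degenerate}, we may take $H'=H$. By
Proposition~\ref{prop_reductive} and~\eqref{eq_factor}, the weights of $H$ lie in
the cone spanned by $m$ linearly independent rays $\psi_1,\ldots,\psi_m$. If the sum
of two points of this cone lies in a face, then so do both points. The weight spaces
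that belong to a face thus add up to a Hopf subalgebra. In particular, we have Hopf
subalgebras
\begin{equation}
H_0\quad\mbox{of dimension}\ z,\qquad
H[i]=\bigoplus_{\lambda\in\psi_i}H_\lambda\quad\mbox{of dimension}\ zr.
\end{equation}
If $\beta_i$ denotes the shortest non-zero weight on $\psi_i$, then
\begin{equation}
\label{eq_lowest}
\Delta(H_{\beta_i})\subseteq H_{\beta_i}\otimes H_0+H_0\otimes H_{\beta_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
It remains to treat the case of equality. The Hopf algebra $\mathcal{O}(\alpha_p^m)$
attains the bound since $\GL_m$ acts on it faithfully.

Conversely, let $\dim\Aut(H)=s(n)$. Then equality holds in~\eqref{eq_master}, and
$z=1$. By Theorem~\ref{thm_factor}(2), $k$ has characteristic $p>0$ and $n=p^m$. We
are in the situation above with $H_0=k$. Choose $0\neq x_i\in H_{\beta_i}$.
By~\eqref{eq_lowest}, these are $m$ linearly independent primitive elements.
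Proposition~\ref{prop_primitive} shows that they span the space of all primitive
elements and that $H$ is its restricted enveloping algebra. The primitive elements
$[x_i,x_j]$ and $x_i^p$ have weights $\beta_i+\beta_j$ and $p\beta_i$. Neither is
among $\beta_1,\ldots,\beta_m$, so these elements vanish. Hence
$H\cong\mathcal{O}(\alpha_p^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
Again, only the case of equality remains. The multiplicative group acts faithfully
on a Taft algebra by rescaling the skew-primitive generator, and $\GL_m$ acts
faithfully on $E(m)$.

Conversely, let $\dim\Aut(H)=m^2$ with $m=\Omega(n)-1\geq1$. Equality
in~\eqref{eq_masterzero} means that $z$ is prime and that $n/z=r^m$ for a prime $r$.
So the discussion above applies. By Zhu's theorem on Hopf algebras of prime
dimension~\cite{Zh94}, $H_0$ is the group algebra of a cyclic group $\Gamma$ of
order $z$. The graded projection $\pi\colon H\to H_0$ is a Hopf algebra map.
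By~\cite{Ra85},
\begin{equation}
R=\{\,x\in H\mid(\id\otimes\pi)\Delta(x)=x\otimes1\,\}
\end{equation}
is a graded subalgebra whose components are Yetter--Drinfeld modules over $\Gamma$,
and the multiplication $R\otimes H_0\to H$ is bijective. Thus
$P(R)=u_{\psi_1}\cdots u_{\psi_m}$. As $\Gamma$ is abelian, $R_{\beta_1}$ contains a
one-dimensional Yetter--Drinfeld submodule $kx_1$. By~\eqref{eq_lowest},
\begin{equation}
\label{eq_skew}
\Delta(x_1)=x_1\otimes1+c\otimes x_1,\qquad cx_1=q\,x_1c,
\end{equation}
for some $c\in\Gamma$ and some $q\in k$ with $q^z=1$.

The component of $\Delta(x_1^j)$ in $H\otimes H_{\beta_1}$ is
$(1+q+\cdots+q^{j-1})\,x_1^{j-1}c\otimes x_1$. If $q=1$, all powers of $x_1$ would be
non-zero, although $H$ has only finitely many weights. So $q$ has order $z$, the
element $c$ generates $\Gamma$, and $x_1^j\neq0$ for $j<z$. By the $q$-binomial
formula, $x_1^z$ is primitive, and it vanishes by Proposition~\ref{prop_primitive}.
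Hence $c$ and $x_1$ generate a Taft algebra of dimension $z^2$ inside $H[1]$. By
Theorem~\ref{thm_skryabin}, $z^2$ divides $zr$. So $r=z$, this Taft algebra is all
of $H[1]$, and $\dim R_{\beta_1}=1$. For $m=1$, we are done.

Let $m\geq2$. The connected group $G$ fixes each of the finitely many group-like
elements, and $N_G(T)$ preserves $R$ and permutes the rays transitively. Applying
elements of $N_G(T)$ to $x_1$, we get elements $x_i$ that span $R_{\beta_i}$ and
satisfy~\eqref{eq_skew} with the same $c$ and $q$. For $i\neq j$, the formula for
$P(R)$ shows that $R_{\beta_i+\beta_j}$ is one-dimensional. There is therefore a
non-trivial relation $a\,x_ix_j+b\,x_jx_i=0$. The components of its image under
$\Delta$ in $H_{\beta_i}\otimes H_{\beta_j}$ and $H_{\beta_j}\otimes H_{\beta_i}$
are
\begin{equation}
(a+bq)\,x_ic\otimes x_j=0,\qquad(aq+b)\,x_jc\otimes x_i=0.
\end{equation}
Thus $q^2=1$, so that $q=-1$, $z=2$ and $a=b$. The relations~\eqref{eq_em} hold, and
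we obtain a Hopf algebra map $E(m)\to H$. It is injective on the span of $1$, $c$,
the $x_i$ and the $cx_i$, which is the first term of the coradical filtration above
the coradical. By the Heyneman--Radford theorem~\cite[Theorem 5.3.1]{Mo93}, it is
injective. Both sides have dimension $2^{m+1}$, and so it is an isomorphism.
\end{proof}

\section{Examples}
\label{sect_example}

In this section, we give three examples: one with weights of both signs, one with
more than one orbit of rays, and one in which the degeneration is needed.

\begin{example}
Let $H=u_q(\mathfrak{sl}_2)$ over $\mathbb{C}$, where $q$ has odd order $N>1$. Grade
it by $\Z$ so that the two skew-primitive generators have degrees $1$ and $-1$.
There are two chambers, and for $g>0$ the coideal subalgebras $K_g$ and $K_{-g}$
contain the two Borel subalgebras, each of dimension $N^2$. The top weight space has
dimension $N$, so $z=N$ by the proof of Proposition~\ref{prop_pg}. That proposition
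also gives $\dim K_g\cdot\dim K_{-g}=z\dim H=N^4$. Hence $K_{\pm g}$ are the Borel
subalgebras, $\Psi$ consists of both rays, and
\begin{equation}
P(H)=N\,(1+t+\cdots+t^{N-1})\,(1+t^{-1}+\cdots+t^{-(N-1)}).
\end{equation}
\end{example}

\begin{example}
Let $q\in\mathbb{C}$ have order $3$, and let $V=\mathbb{C}^2$ carry the braiding
$x\otimes y\mapsto q\,y\otimes x$. Its Nichols algebra is of Cartan type $A_2$ and
has dimension $27$~\cite{AS00}. The group $\GL_2$ acts on the bosonization $H$ by
$\Z/3\Z$, and
\begin{equation}
P(H)=3\,(1+t_1+t_1^2)\,(1+t_2+t_2^2)\,(1+t_1t_2+t_1^2t_2^2).
\end{equation}
The three rays form two orbits, of sizes $2$ and $1$. The
estimate~\eqref{eq_squares} reads $4\leq2^2+1^2$.
\end{example}

\begin{example}
In characteristic $p$, let $H=k[x]/(x^{p^2})$ with $x$ primitive. Its automorphisms
are the maps $x\mapsto ax+bx^p$ with $a\neq0$. They form a two-dimensional group
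that is not reductive. The Hopf algebras $k[x,y]/(x^p-\tau y,\,y^p)$, with $x$ and
$y$ primitive, are isomorphic to $H$ for $\tau\neq0$. At $\tau=0$, we reach
$\mathcal{O}(\alpha_p^2)$, whose automorphism group $\GL_2$ is reductive of
dimension $4$.
\end{example}

\appendix
\section{Background on algebraic groups and primitive elements}

This appendix states the standard results used above. Algebraic groups are reduced
and are identified with their groups of $k$-points.

\subsection{Algebraic groups}

We refer to~\cite{Bo91} for the following facts. If an algebraic group $G$ acts on a
variety, each orbit satisfies $\dim Gx=\dim G-\dim G_x$, and its boundary is a union
of orbits of smaller dimension. In particular, every orbit closure contains a closed
orbit. If $G$ is connected and reductive with maximal torus $T$, its root system
$\Phi$ is reduced, $\dim G=\dim T+|\Phi|$, and the Weyl group contains the
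reflection in each root.

\begin{theorem}[{Richardson~\cite{Ri77}}]
\label{thm_richardson}
Let a reductive group $G$ act on an affine algebraic set, in any characteristic. If
the orbit of $x$ is closed, then $G_x^\circ$ is reductive.
\end{theorem}

The statement in~\cite{Ri77} is that $G_x^\circ$ is reductive whenever $G/G_x$ is
affine. It applies because the bijective morphism $G/G_x\to Gx$ is finite: it is
finite over a dense open set, and hence everywhere by homogeneity.

\subsection{Primitive elements}

\begin{proposition}[see~\cite{MM65} and {\cite[Chapter 5]{Mo93}}]
\label{prop_primitive}
Let $\mathfrak{p}$ be the Lie algebra of primitive elements of a Hopf algebra. The
subalgebra generated by $\mathfrak{p}$ is its enveloping algebra in characteristic
zero, and its restricted enveloping algebra, of dimension $p^{\dim\mathfrak{p}}$, in
characteristic $p$. In particular, $\mathfrak{p}=0$ for a finite-dimensional Hopf
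algebra in characteristic zero.
\end{proposition}

\begin{corollary}
\label{cor_local}
A finite-dimensional Hopf algebra that is local as an algebra has dimension $1$ in
characteristic zero, and its dimension is a power of $p$ in characteristic $p$.
\end{corollary}

\begin{proof}
The ideal $I=\ker\eps$ is nilpotent. The associated graded Hopf algebra
$\bigoplus_jI^j/I^{j+1}$ therefore has the same dimension, and it is generated by
$I/I^2$, which consists of primitive elements. Now apply
Proposition~\ref{prop_primitive}.
\end{proof}

\end{document}
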